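\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\tilde X}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ot}{\otimes}
\newcommand{\virt}{\mathrm{virt}}
\DeclareMathOperator{\vdim}{vdim}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bfseries One equation for the Gromov-Witten invariants\\[1mm]
of point blow-ups}

\vspace{8mm}

\parbox{13cm}{\small
We give a short proof of Gathmann's theorem that the genus zero Gromov-Witten
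invariants of a convex variety determine, by an explicit algorithm, those of
its blow-up in finitely many points. The proof uses the powers of a divisor
that has degree zero on the curve class in question. They satisfy a single
equation, which both removes exceptional cohomology classes and lowers the
multiplicities at the blown-up points. For the projective plane it becomes a
recursion of G\"ottsche and Pandharipande.

\vspace{6mm}
\hrule}
\end{center}

\vspace{3mm}

The Gromov-Witten invariants of the blow-up $\bX$ of a variety $X$ in some
points are virtual numbers of curves in $X$ with prescribed multiplicities at
these points. It is therefore natural to ask how they can be obtained from the
invariants of $X$. In genus zero, G\"ottsche and Pandharipande \cite{GP}
answered this for $X=\PP^2$, and Gathmann \cite[theorem 2.1]{G} for every
convex $X$. Bayer \cite{Ba} observed that convexity can be dropped by means of
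a theorem of Hu \cite{Hu}. There are now also reconstruction theorems for
arbitrary smooth centres, based on degeneration and localization \cite{F} or
on the decomposition of the quantum $D$-module \cite[section 5.8]{I}. They are
more general, but require much more than the axioms of Gromov-Witten theory.

Gathmann's algorithm chooses among three families of associativity equations.
Its termination is proved with an auxiliary function of the codimensions of
the cohomology classes, and one of the three rules has to be followed through
up to two further steps before the invariants become smaller. Our aim is to
replace this, the main part of his proof, by one equation.

Let $H$ be very ample on $X$, let $E$ be one of the exceptional divisors, and
let $E'$ be the class of a line in $E$. For a curve class $\beta$ of degree
$d=H\cdot\beta>0$ and multiplicity $m=E\cdot\beta$, consider the divisor
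\[ D=\frac md\,H-E, \qquad\text{so that}\qquad D\cdot\beta=0. \]
Up to products of invariants of smaller curve classes, a factor $D$ can be
moved from one marked point to another, and an invariant vanishes as soon as
$D$ stands alone at a marked point. So an invariant containing a power $D^k$
is a sum of such products. Written out for $1\le k\le r=\dim X$, this says
\[ \Big(\frac md\Big)^k I_\beta(H^k\ot\T)+I_\beta((-E)^k\ot\T)
   +\delta_{k,r}\,(m+1)\,I_{\beta-E'}(\T)=\text{simpler terms}. \]
For $k<r$ we solve for the second term and get rid of an exceptional class.
For $k=r$ we solve for the third term and lower a multiplicity. Every step
makes the invariants strictly smaller in an evident ordering. The proof is
given in section \ref{calc} and uses only the standard facts listed in section
\ref{prelim}. Section \ref{examples} contains two numerical checks.

Several ingredients are due to others. The two lemmas that provide the initial
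values follow \cite[lemmas 2.2 and 2.4]{G}, the second of which adapts the
First Reconstruction Theorem of Kontsevich and Manin \cite{KM}. We prove both,
the first in a slightly stronger form. The rule for moving $D$ is the divisor
relation of Lee and Pandharipande \cite[corollary 1]{LP} in the case where its
cotangent line term vanishes; we derive it from the splitting axiom. The idea
of finding an invariant of class $\beta-E'$ in an equation of class $\beta$
occurs in both \cite{GP} and \cite{G}, and for $X=\PP^2$ and $k=2$ our
equation is relation $R(i)$ of \cite{GP}. What is new, as far as we know, is
the use of the powers of $D$, which gives one equation for all $k$ and $r$.


\section{Preliminaries}\label{prelim}

Let $X$ be a smooth complex projective variety of dimension $r\ge2$. We write
$A^*(X)$ for its even rational cohomology, graded by complex codimension, and
$\pt$ for the class of a point. Curve classes lie in $H_2(X,\mathbb Z)$ modulo
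torsion. (All arguments read the same if one works with algebraic classes
only, as in \cite{G}. Odd classes may also be admitted, with the usual signs.)

The stack $\Mb_{0,n}(X,\beta)$ of genus zero stable maps has a virtual
fundamental class of dimension $-K_X\cdot\beta+r+n-3$ \cite{BF,B}. The open
substack of maps $f:C\to X$ with $H^1(C,f^*T_X)=0$ is smooth of this
dimension, and the virtual class restricts to its fundamental class. The
variety $X$ is \emph{convex} if this vanishing holds for all maps from
$\PP^1$; it then holds for all genus zero stable maps \cite{FP}. For a
collection of classes $\T=\gamma_1\ot\dots\ot\gamma_n$ we set
\[ I^X_\beta(\T)=\int_{[\Mb_{0,n}(X,\beta)]^{\virt}}
   ev_1^*\gamma_1\cdots ev_n^*\gamma_n . \]
These numbers are deformation invariant. For $\beta=0$ they are triple
intersection numbers if $n=3$ and zero otherwise, so we assume $\beta\ne0$
from now on.

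Let $\{\epsilon_\nu\}$ and $\{\epsilon^\nu\}$ be Poincar\'e dual bases of
$A^*(X)$. For collections $\mathcal A,\mathcal B,\T$ we abbreviate
\[ I_{\beta_1,\beta_2}(\mathcal A\,|\,\mathcal B;\T)
   =\sum_{\T_1,\T_2}\sum_\nu
    I_{\beta_1}(\mathcal A\ot\T_1\ot\epsilon_\nu)\,
    I_{\beta_2}(\epsilon^\nu\ot\mathcal B\ot\T_2), \]
where the first sum distributes the classes of $\T$ over $\T_1$ and $\T_2$ in
all ways. Sums over $\beta_1,\beta_2$ always run over non-zero effective
classes with $\beta_1+\beta_2=\beta$.

\begin{proposition}[\cite{KM,B}]\label{axioms}
The invariants have the following properties.
\begin{itemize}
\item[(i)] (Fundamental class) $I_\beta(1\ot\T)=0$.
\item[(ii)] (Divisor axiom) $I_\beta(D\ot\T)=(D\cdot\beta)\,I_\beta(\T)$ for
  $D\in A^1(X)$.
\item[(iii)] (Splitting axiom) The expression
  \[ I_\beta(ab\ot c\ot c'\ot\T)+I_\beta(a\ot b\ot cc'\ot\T)
     +\sum_{\beta_1,\beta_2}I_{\beta_1,\beta_2}(a\ot b\,|\,c\ot c';\T) \]
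  is symmetric in $a,b,c,c'\in A^*(X)$.
\end{itemize}
\end{proposition}

We need (iii) only when one of the four classes is a divisor $D$. Equating the
expressions for $(a,D,b,c)$ and $(a,c,b,D)$ and using (ii), we get
\begin{align}
 &I_\beta(a\ot Db\ot c\ot\T)-I_\beta(Da\ot b\ot c\ot\T) \notag\\
 &\quad=(D\cdot\beta)\big(I_\beta(a\ot bc\ot\T)-I_\beta(ac\ot b\ot\T)\big)
   \label{wdvv}\\
 &\qquad+\sum_{\beta_1,\beta_2}\Big(
   (D\cdot\beta_1)\,I_{\beta_1,\beta_2}(a\,|\,b\ot c;\T)
  -(D\cdot\beta_2)\,I_{\beta_1,\beta_2}(a\ot c\,|\,b;\T)\Big). \notag
\end{align}

Now let $p:\bX\to X$ be the blow-up of distinct points $P_1,\dots,P_s$, with
exceptional divisors $E_i\cong\PP^{r-1}$. To avoid signs we put $F_i=-E_i$;
this class restricts to the hyperplane class on $E_i$. We omit $p^*$ from the
notation and call the classes in $A^*(X)\subset A^*(\bX)$
\emph{non-exceptional}. The classes $F_i^k$ with $1\le k\le r-1$ are called
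\emph{exceptional}. Together with a basis of $A^*(X)$ they form a basis of
$A^*(\bX)$, which we take as $\{\epsilon_\nu\}$. We have
\[ F_i^r=-\pt,\qquad F_iF_j=0\ \ (i\ne j),\qquad
   F_i\,\gamma=0\ \ (\gamma\in A^{>0}(X)). \]
So the dual of $F_i^k$ is $-F_i^{r-k}$, and the dual of a non-exceptional
basis element is non-exceptional. By multilinearity it suffices to consider
collections in which each class is exceptional or non-exceptional.

A curve class on $\bX$ can be written uniquely as
$\beta=\alpha-\sum_i m_i(\beta)\,E_i'$, where $\alpha=p_*\beta$, $E_i'$ is the
class of a line in $E_i$, and $m_i(\beta)=E_i\cdot\beta$. We set
$m(\beta)=\sum_i m_i(\beta)$. From $K_{\bX}=K_X+(r-1)\sum_iE_i$ we obtain
\begin{equation}\label{vdim}
 \vdim\Mb_{0,n}(\bX,\beta)=\vdim\Mb_{0,n}(X,\alpha)-(r-1)\,m(\beta).
\end{equation}
Finally, fix a very ample divisor $H$ on $X$, and call $d(\beta)=H\cdot\beta$
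the \emph{degree} of $\beta$. As $H-E_i$ is base point free, effective classes
satisfy $m_i(\beta)\le d(\beta)$. Hence the sums over $\beta_1,\beta_2$ can be
evaluated without knowing the effective cone of $\bX$: one sums over the
finitely many pairs of non-zero classes with $p_*\beta_j$ effective or zero
and $m_i(\beta_j)\le d(\beta_j)$ for all $i,j$.


\section{Calculation of the invariants}\label{calc}

In this section we prove Gathmann's theorem.

\begin{theorem}\label{main}
If $X$ is convex, all genus zero Gromov-Witten invariants of $\bX$ can be
obtained from those of $X$ by an explicit algorithm.
\end{theorem}

Lemmas \ref{fromX} and \ref{degzero} supply the initial values. Proposition
\ref{key} is the equation announced in the introduction, and algorithm
\ref{algo} consists of the two ways of solving it. Invariants without a
superscript are taken on $\bX$.

\begin{lemma}\label{fromX}
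Let $X$ be convex, $\T$ non-exceptional, $d(\beta)>0$ and $m(\beta)\le0$. Then
$I_\beta(\T)$ equals $I^X_\alpha(\T)$ if all $m_i(\beta)$ are zero, and
vanishes otherwise.
\end{lemma}

\begin{proof}
Composing with $p$ and stabilizing gives a proper morphism $\phi$ from
$\tilde M=\Mb_{0,n}(\bX,\beta)$ to $M=\Mb_{0,n}(X,\alpha)$. By convexity $M$
has pure dimension $N=\vdim M$. Let $Z\subset M$ be the closed locus of maps
meeting some $P_i$, and let $U$ be its complement. By deformation invariance
we may take the $P_i$ general. Since $Z$ is the image of
$ev_{n+1}^{-1}\{P_1,\dots,P_s\}\subset\Mb_{0,n+1}(X,\alpha)$, we then have
$\dim Z\le N+1-r<N$. By \eqref{vdim} the class $\phi_*[\tilde M]^{\virt}$ has
dimension at least $N$, so it is determined by its restriction to $U$.

Now $\phi^{-1}(U)$ consists of the maps that miss all $E_i$. If some
$m_i(\beta)$ is non-zero there are no such maps, and
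$\phi_*[\tilde M]^{\virt}=0$. Otherwise $\phi^{-1}(U)\to U$ is an isomorphism
and these maps are unobstructed, so $\phi_*[\tilde M]^{\virt}=[M]$. The
projection formula gives the result.
\end{proof}

\begin{lemma}\label{degzero}
Let $\beta\ne0$ and $d(\beta)\le0$.
\begin{itemize}
\item[(i)] $I_\beta(\T)=0$ unless, for some $i$, we have $\beta=eE_i'$ with
  $e>0$ and all classes of $\T$ are among $F_i,\dots,F_i^{r-1}$.
\item[(ii)] The only non-zero invariants with two classes are
  $I_{E_i'}(F_i^{r-1}\ot F_i^{r-1})=1$.
\item[(iii)] All other invariants of class $\beta$ are determined by an
  explicit recursion.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A stable map of class $\beta$ is contracted by $p$, so it lies in one
$E_i$. Exceptional classes with another index and non-exceptional classes of
positive codimension restrict to zero on $E_i$. The class $1$ is excluded by
proposition \ref{axioms}(i).

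(ii) The space $\Mb_{0,2}(\bX,eE_i')$ has virtual dimension $(r-1)(e+1)$, and
each of the two classes has codimension at most $r-1$. So $e=1$ and both
classes are $F_i^{r-1}$. Since $E_i$ is convex and its normal bundle has
degree $-1$ on lines, maps of class $E_i'$ are unobstructed. The invariant is
thus the number of lines through two points of $\PP^{r-1}$.

(iii) Consider $I_{eE_i'}(F_i^{k_1}\ot\dots\ot F_i^{k_n})$. For $n\le2$ use
(ii) and the divisor axiom. For $n\ge3$ apply \eqref{wdvv} with $D=F_i$,
$a=F_i^{k_2}$, $b=F_i^{k_1-1}$ and $c=F_i^{k_3}$. This expresses the invariant
through the one with $(k_1-1,k_2+1)$ in place of $(k_1,k_2)$, invariants with
$n-1$ classes, and invariants with smaller $e$. By (i), an invariant is zero
once an exponent leaves the range $1,\dots,r-1$. So we are done by
lexicographic induction on $(e,n,k_1)$.
\end{proof}

We turn to the main equation. Let $d=d(\beta)>0$, fix an index $i$, and put
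\[ D=\frac{m_i(\beta)}{d}\,H+F_i . \]
Then $D\cdot\beta=0$. As $HF_i=0$, we have $D^k=(m_i(\beta)/d)^kH^k+F_i^k$ for
$k\ge1$, and all classes $HD^j$ are non-exceptional. For $1\le k\le r$ define
\[ R_k(\beta,\T)=\sum_{j=1}^{k-1}\ \sideset{}{'}\sum_{\beta_1,\beta_2}
   (D\cdot\beta_1)\,I_{\beta_1,\beta_2}(HD^{k-1-j}\,|\,D^j;\T). \]
Here the prime means that we keep only the products in which either
\begin{itemize}
\item[(a)] $\beta_1$ and $\beta_2$ both have positive degree, or
\item[(b)] $\beta_2$ has degree zero, and $\T_2$ is non-empty and consists of
  exceptional classes.
\end{itemize}

\begin{proposition}\label{key}
For every collection $\T$ and every $1\le k\le r$,
\begin{multline}\label{star}
 \Big(\frac{m_i(\beta)}d\Big)^kI_\beta(H^k\ot\T)+I_\beta(F_i^k\ot\T)
 +\delta_{k,r}\,(m_i(\beta)+1)\,I_{\beta-E_i'}(\T)\\
 =\frac1d\,R_k(\beta,\T).
\end{multline}
\end{proposition}

\begin{proof}
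Take $c=H$ in \eqref{wdvv} and use the divisor axiom. Since $D\cdot\beta=0$
and $D\cdot\beta_2=-D\cdot\beta_1$, the summand for $\beta_1,\beta_2$ gets the
coefficient $(D\cdot\beta_1)(d(\beta_2)+d(\beta_1))$. Dividing by $d$, we find
\begin{equation}\label{move}
 I_\beta(a\ot Db\ot\T)-I_\beta(Da\ot b\ot\T)
 =\sum_{\beta_1,\beta_2}(D\cdot\beta_1)\,I_{\beta_1,\beta_2}(a\,|\,b;\T).
\end{equation}
Add these equations for $a=HD^{k-1-j}$, $b=D^j$ and $j=1,\dots,k-1$. The left
hand sides telescope to
\[ I_\beta(H\ot D^k\ot\T)-I_\beta(HD^{k-1}\ot D\ot\T)=d\,I_\beta(D^k\ot\T), \]
which is $d$ times the first two terms of \eqref{star}. The right hand sides
add up to the sum defining $R_k(\beta,\T)$, but without the prime.

It remains to evaluate the products that are not of type (a) or (b). By lemma
\ref{degzero}(i), those with $d(\beta_1)=0$ vanish because $a$ is
non-exceptional, and so do those with $d(\beta_2)=0$ and a non-exceptional
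class in $\T_2$. This leaves $d(\beta_2)=0$ and $\T_2$ empty, where the second
factor is $I_{\beta_2}(\epsilon^\nu\ot D^j)$. By lemma \ref{degzero}(ii) it is
non-zero only for $\beta_2=E_i'$, $j=r-1$ and $\epsilon_\nu=-F_i=E_i$, and
then it equals $1$. This forces $k=r$, and the product in question is
\[ \big(D\cdot(\beta-E_i')\big)\,I_{\beta-E_i'}(H\ot\T\ot E_i)
   =-d\,(m_i(\beta)+1)\,I_{\beta-E_i'}(\T). \qedhere \]
\end{proof}

\begin{algorithm}\label{algo}
To compute $I_\beta(\T)$, use lemma \ref{degzero} if $d(\beta)\le0$, and lemma
\ref{fromX} if its hypotheses hold. Otherwise one of the following applies.
\begin{itemize}
\item[(A)] $\T=F_i^k\ot\T'$ contains an exceptional class. Solve \eqref{star}
  for its second term:
  \[ I_\beta(\T)=-\Big(\frac{m_i(\beta)}d\Big)^kI_\beta(H^k\ot\T')
     +\frac1d\,R_k(\beta,\T'). \]
\item[(B)] $\T$ is non-exceptional and $m(\beta)>0$. Choose $i$ with
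  $m_i(\beta)>0$, and solve \eqref{star} with $k=r$ and class $\beta+E_i'$ for
  its third term:
  \begin{multline*}
   m_i(\beta)\,I_\beta(\T)
   =\Big(1-\Big(\frac{m_i(\beta)-1}d\Big)^r\!\int_XH^r\Big)\,
    I_{\beta+E_i'}(\pt\ot\T)\\
   +\frac1d\,R_r(\beta+E_i',\T).
  \end{multline*}
\end{itemize}
The invariants on the right are then computed in the same way.
\end{algorithm}

\begin{proof}[Proof of theorem \ref{main}]
Let $u(\T)$ be the number of exceptional classes in $\T$. Order the invariants
of positive degree lexicographically by the triple of non-negative integers
\[ \big(d(\beta),\ u(\T),\ \max\{m(\beta),0\}\big). \]
It suffices to check that all invariants of positive degree on the right of
(A) and (B) are smaller than $I_\beta(\T)$. In products of type (a), both
factors have smaller degree.

In (A), the first term has degree $d$ and one exceptional class fewer. In a
product of type (b), the second factor has degree zero. The first has degree
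$d$ and at most $u(\T')=u(\T)-1$ exceptional classes: at least one exceptional
class of $\T'$ has gone to the second factor, and the only new one can be
$\epsilon_\nu$.

In (B), the first term has degree $d$, no exceptional classes, and total
multiplicity $m(\beta)-1$. There are no products of type (b).
\end{proof}

\begin{corollary}
The genus zero invariants of $\PP^r$ blown up in any number of points can be
computed explicitly.
\end{corollary}

\begin{proof}
The variety $\PP^r$ is convex, and its invariants are given by the recursion
of \cite{KM}.
\end{proof}

\begin{remark}
We also recover the version for arbitrary smooth projective $X$ in
\cite[remark 2.3]{G}: all invariants of $\bX$ can be computed from those with
$\T$ non-exceptional and all $m_i(\beta)=0$. Convexity was used only in lemma
\ref{fromX}, so we have to treat the case where $\T$ is non-exceptional,
$d(\beta)>0$, and $m_i(\beta)<0$ for some $i$. The formula in (B) still holds.
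Used twice, it reduces $I_\beta(\T)$ to invariants of smaller degree and
$I_{\beta'}(\pt\ot\pt\ot\T)$, where $\beta'=\beta+2E_i'$. Now apply
\eqref{move} to $\beta'$ with $a=\pt$ and $b=H^{r-1}$. Then $Da=0$, while $Db$
is a non-zero multiple of $\pt$ because $m_i(\beta')\ne0$. By lemma
\ref{degzero}(i), only invariants of smaller degree occur on the right, so the
recursion again terminates. As pointed out in \cite{Ba}, the remaining initial
values agree with the invariants of $X$ by \cite[theorem 1.2]{Hu}. For versions
of lemma \ref{fromX} without convexity on the level of virtual classes, see
\cite{LY}.
\end{remark}


\section{Numerical examples}\label{examples}

We denote by $H'$ the class of a line in $\PP^r$.

\begin{example}\emph{Blow-ups of $\PP^2$.}
Put $n_\beta=3d(\beta)-m(\beta)-1$ and $N_\beta=I_\beta(\pt^{\ot n_\beta})$,
with $N_\beta=0$ if $n_\beta<0$. Fix $i$, and write $(d,\mu)$ and
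$(d_j,\mu_j)$ for the degree and the $i$-th multiplicity of $\beta$ and
$\beta_j$. For $d>0$ and $n_\beta\ge1$, equation \eqref{star} with $k=2$
becomes, after symmetrizing in $\beta_1$ and $\beta_2$,
\begin{multline*}
 d^2(\mu+1)\,N_{\beta-E_i'}=(d^2-\mu^2)\,N_\beta\\
 -\frac12\sum_{d_1,d_2>0}(\mu_1d_2-\mu_2d_1)^2\,(\beta_1\cdot\beta_2)
  \binom{n_\beta-1}{n_{\beta_1}}N_{\beta_1}N_{\beta_2}.
\end{multline*}
This is the symmetrized form of relation $R(i)$ in \cite{GP}. Take $s=1$. For
$\mu=0$ the sum vanishes by lemma \ref{fromX}, so $N_{dH'-E'}=N_{dH'}$, which
is $1,1,12,620$ for $d=1,\dots,4$. For $\beta=4H'-E'$ we then get
\[ 32\,N_{4H'-2E'}=15\cdot620-2916-1296-2016=3072. \]
Hence $N_{4H'-2E'}=96$, as in \cite[example 8.1]{G}.
\end{example}

\begin{example}\emph{A tangency condition in $\PP^3$.}
Let $s=1$, $\beta=2H'-E'$ and $\T=\pt^{\ot2}\ot H^2$. We compute
$I_\beta(F^2\ot\T)$ by rule (A), with $D=\frac12H+F$. In degree one,
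\eqref{star} shows that for non-exceptional $\mathcal S$ we have
$I_{H'}(F^2\ot\mathcal S)=0$ and
$I_{H'-E'}(\mathcal S)=I_{H'}(\pt\ot\mathcal S)$. The only splittings in
$R_2(\beta,\T)$ are $H'+(H'-E')$ and its reverse, and $D$ has degree
$\pm\frac12$ on the two parts. For each splitting there are three non-zero
products, all equal to $-\frac14$: the class $H'$ takes either both points, or
one of the points and $H^2$. So $R_2(\beta,\T)=-\frac32$. Moreover
$I_\beta(H^2\ot\T)=1$ is the number of conics through three points meeting two
lines (cf.\ \cite[corollary 3.2]{G}). Therefore
\[ I_\beta(F^2\ot\T)=-\tfrac14-\tfrac34=-1. \]
As $-F^2$ is the class of a line in $E$, this agrees with the entry $1$ for
$(r,k)=(3,1)$ and $d=2$ in \cite[example 8.6]{G}.
\end{example}


\end{document}
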